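\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newenvironment{pf}{\begin{trivlist}\item[] \textbf{Proof.}}{\hspace*{\fill} $\square$\end{trivlist}}

\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\convd}{\overset{d}{\underset{n\rightarrow\infty}{\longrightarrow}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Heights as pruning times: a short proof of the invariance principles for pruned Galton-Watson forests}
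\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Winkel proved that, for Galton-Watson forests attracted to a L\'evy forest, pruning at branch points converges to Abraham-Delmas pruning in the Skorohod topology. We give a short proof under the same hypotheses, supercritical forests included. The idea is that the heights of the subtrees removed by $h$-erasure can serve, after a change of scale, as the pruning times of the erased forest. The pruning process is thereby approximated in law by an almost surely continuous function of the forest itself. Neither finite-dimensional marginals nor tightness of tree-valued processes need to be studied. The invariance principle for pruning at edges follows from the same lemmas.

\emph{AMS 2020 subject classifications: Primary 60J80; Secondary 60F17, 60G55.}
\end{abstract}

\section{Introduction}

Let marks fall on a rooted tree as time $\theta\ge0$ increases, and keep at time $\theta$ the points that can be reached from the root without passing a mark. The resulting decreasing family of trees is a \emph{pruning process}. For Galton-Watson trees there are two standard ways of placing marks. In the \emph{pruning at edges} of Aldous and Pitman \cite{AP98}, edges are removed independently at rate $1$. In the \emph{pruning at branch points} of Abraham, Delmas and He \cite{ADH12}, a vertex with $k\ge2$ children loses all its descendants at rate $k-1$, independently of the other vertices.

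Both have counterparts on a $(\psi;\varrho)$-L\'evy forest $\cF$. Here $\varrho$ is a probability measure on $[0,\infty)$ and
\begin{equation}\label{brmech}
\psi(r)=\alpha r+\beta r^2+\int_{(0,\infty)}\left(e^{-rx}-1+rx1_{\{x<1\}}\right)\pi(dx),
\end{equation}
where $\alpha\in\bR$, $\beta\ge0$ and $\int(1\wedge x^2)\pi(dx)<\infty$. We assume that $\psi$ is eventually positive and that
\begin{equation}\label{grey}
\int^\infty\frac{dr}{\psi(r)}<\infty,\qquad\int_{0+}\frac{dr}{|\psi(r)|}=\infty .
\end{equation}
The relation $\int_{\eta(h)}^\infty dr/\psi(r)=h$ then defines a continuous, strictly decreasing function $\eta>0$ with $\eta(0+)=\infty$. The Aldous-Pitman process $\cF^{\rm AP}$ \cite{AP98b} marks $\cF$ at a rate given by the length measure $\ell$. The Abraham-Delmas process $\cF^{\rm AD}$ \cite{AD12} uses the rate $\omega+2\beta\ell$, where $\omega$ gives each branch point a mass equal to its width \cite{DuLG05,Mie05}. Definitions are in Section \ref{secforests}.

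For $n\ge1$, let $\cF_n$ consist of a random number $Z_n$ of independent Galton-Watson trees with offspring distribution $\xi_n$, where $\xi_n(1)<1$. Individuals are drawn as unit segments, and the progenitors are attached to a common root. This makes $\cF_n$ a random element of the Gromov-Hausdorff space $\bT$ of locally compact real trees. Let $e^{-\eta_n(j)}$ be the probability that one such tree has height at most $j\in\bN=\{0,1,\ldots\}$, and let $K_{n,i}$, $i\ge1$, be independent with law $\xi_n$. The hypothesis is that, for some $\gamma_n\to\infty$,
\begin{equation}\label{hyp}
\frac1n\sum_{i=1}^{\lfloor n\gamma_n\rfloor}(K_{n,i}-1)\convd W,\qquad \frac{Z_n}{n}\convd\varrho,\qquad
\zeta_n(x):=n\eta_n(\lfloor\gamma_nx\rfloor)\to\eta(x),\quad x>0,
\end{equation}
where $\bE(e^{-rW})=e^{\psi(r)}$, $r\ge0$. Under (\ref{hyp}), Duquesne and Winkel \cite{DuWi19} showed that $\cF_n/\gamma_n$ converges in distribution to $\cF$. Write $\cF_n^B$ and $\cF_n^E$ for the processes obtained from $\cF_n$ by pruning at branch points and at edges. The common root is never marked. Our purpose is to give a simple proof of the following theorem of He and Winkel.

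\begin{thm}[Pruning at branch points, Theorem 2 of \cite{HW}]\label{thmB} Under {\rm(\ref{brmech})--(\ref{hyp})},
$$(\cF_n^B(\theta/n)/\gamma_n,\theta\ge0)\convd(\cF^{\rm AD}(\theta),\theta\ge0)$$
in the Skorohod space $\bD([0,\infty),\bT)$.
\end{thm}

Its companion needs only a few more lines.

\begin{thm}[Pruning at edges, Theorem 3 of \cite{HW}]\label{thmE} Under {\rm(\ref{brmech})--(\ref{hyp})},
$$(\cF_n^E(\theta/\gamma_n)/\gamma_n,\theta\ge0)\convd(\cF^{\rm AP}(\theta),\theta\ge0)$$
in $\bD([0,\infty),\bT)$.
\end{thm}

Such limit theorems were asked for in \cite{AD12} and by L\"ohr, Voisin and Winter \cite{LVW}. Berzunza Ojeda and Winter \cite{BW} have since treated size-conditioned trees in a stable domain of attraction, in the topology of \cite{LVW}. In the generality above, the only earlier proof we know is that of \cite{HW}. It first passes to $h$-erased forests. It then computes the mixed exponential laws of their pruning times, using a reconstruction theorem for L\'evy forests, and shows that these laws converge by controlling all derivatives of the offspring generating functions. Finally it applies a general limit theorem, which is proved by an induction on finite-dimensional marginals and a separate tightness argument.

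We keep the first step and replace the others by one observation. Call a subtree of height at most $h$ a \emph{side tree} if it has a sibling of height greater than $h$. Given the rest of $\cF_n/\gamma_n$, the side trees are independent, and their heights have distribution function
$$\exp\left(-(\zeta_n(x)-\zeta_n(h))/n\right),\qquad x\le h.$$
So a side tree of height $\Gamma$ carries a variable $\zeta_n(\Gamma)-\zeta_n(h)$ which, up to rounding, is exponential with rate $1/n$. A vertex with $k$ children that lies inside a branch of the $h$-erased forest has $k-1$ side trees. The smallest of their variables has rate $(k-1)/n$, which is the pruning rate in Theorem \ref{thmB}. Thus \emph{the forest supplies its own pruning times}, and these converge because heights converge. In the limit, the widths are by definition the asymptotic numbers of side trees, which identifies the pruning measure.

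Erasure goes back to Kesten \cite{Kes86} and Neveu \cite{Nev86}, and to \cite{EPW06} for real trees. Its use for invariance principles is due to \cite{DuWi19}, and Lemma \ref{lmconv} is a direct version of that argument. Lemma \ref{lmapprox} is a quantitative form of the reduction in \cite[Section 2.2]{HW}. The Poisson structure in Proposition \ref{propLevy} is akin to the grafting construction of \cite{DuWi07}, and could be read off from the reconstruction theorem of Duquesne and Winkel quoted in \cite[Section 3.1]{HW}. We prove all three statements here. What we believe to be new is the use of heights as pruning times. Beyond standard facts, we rely only on the description of L\'evy forests in Definition \ref{defLevy}, which is also the definition in \cite{HW}, and on the classical limit (\ref{grimvall}).

Section \ref{secprel} contains three deterministic lemmas, and Section \ref{secforests} defines the random forests and their pruning processes. Section \ref{secside} turns heights into pruning times. The theorems are proved in Section \ref{secproofs}.

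\section{Preliminaries on trees and tree-valued paths}\label{secprel}

\subsection{Real trees, erasure and codes}

All trees are complete, locally compact, rooted real trees $(T,d,\rho)$. We write $|v|=d(\rho,v)$ for the height of a point, $\Gamma(T)=\sup_v|v|$, $T_v$ for the tree of descendants of $v$, rooted at $v$, and ${\rm n}(v,T)$ for the number of components of $T\setminus\{v\}$. The space $\bT$ of isometry classes is Polish \cite{EPW06,DuWi07}. Its metric $\delta(T,T')$ is the infimum, over root-preserving isometric embeddings in a common pointed space, of
$$\int_0^\infty d_{\rm Haus}(T\cap B_r,T'\cap B_r)e^{-r}dr,$$
where $B_r$ is the closed ball of radius $r$ about the root. The Hausdorff distance here is at most $r$, so
\begin{equation}\label{ball}
d_{\rm Haus}(T\cap B_r,T'\cap B_r)\le b\ \mbox{ for all }r\le a\qquad\Longrightarrow\qquad\delta(T,T')\le b+(1+a)e^{-a}.
\end{equation}
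For $h>0$, the \emph{$h$-erasure} of $T$ is $S=R^h(T)=\{\rho\}\cup\{v\colon\Gamma(T_v)\ge h\}$. It has finitely many branches in each ball. We write $S^\circ=\{v\neq\rho\colon\Gamma(T_v)>h\}$ for $S$ without its root and leaves.

Let $\bU$ be the set of non-empty finite words of positive integers. A \emph{code} consists of $k_\varnothing\in\bN$ and of pairs $(L_u,k_u)\in(0,\infty)\times\bN$, $u\in\bU$. It describes a forest $G$ as follows. Branches $1,\ldots,k_\varnothing$ start at the root, branch $u$ has length $L_u$, and branches $u1,\ldots,uk_u$ start at its top. We write $G[u]$ for the tree formed by branch $u$ and everything above it. The code is \emph{locally finite} if only finitely many branches start below any given height.

\begin{lm}\label{lmcode} Let $G_n$ and $G$ have locally finite codes, and suppose that the codes of $G_n$ converge coordinatewise to that of $G$. If no branch of $G$ ends at height $a>0$, then for large $n$ the branches starting at height at most $a$ have the same labels in $G_n$ as in $G$. Moreover, $G_n\to G$ in $\bT$, and $\Gamma(G_n[u])\to\Gamma(G[u])$ in $[0,\infty]$ for every branch $u$ of $G$.
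\end{lm}
\begin{pf} Let $U$ be the finite set of these labels in $G$. For large $n$, the two codes have the same $k_u$ for $u\in U\cup\{\varnothing\}$, and each $u\in U$ ends on the same side of $a$ in both forests. This gives the first claim. Embed both forests in $\ell_1(\bU)$, with branch $u$ parallel to the $u$th axis. For $r\le a$, their balls of radius $r$ are within Hausdorff distance $2\sum_{u\in U}|L_{n,u}-L_u|\to0$. As $a$ can be taken arbitrarily large, (\ref{ball}) gives $G_n\to G$. Finally, if $G[u]$ is bounded, it has finitely many branches and $G_n[u]$ eventually has the same shape. Otherwise it contains arbitrarily long finite chains of branches, each of which is eventually present in $G_n[u]$. In both cases the heights converge.
\end{pf}

\subsection{Approximation and convergence in Skorohod's topology}

Let $\cP$ be a point measure on $(0,\infty)\times(T\setminus\{\rho\})$. Its atoms $(\theta,v)$ are called \emph{marks}, with \emph{time} $\theta$. The associated pruning process $T^\cP$ is
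$$T^\cP(\theta)=\{x\in T\colon\mbox{no strict ancestor of $x$ has a mark with time at most }\theta\},\qquad\theta\ge0 .$$
This is the closure of the component of the root once the marked points are removed. We use the Skorohod metric $d_{\rm Sk}$ of \cite[Section 3.5]{EK86}. Taking the identity as time change shows that
\begin{equation}\label{sk}
d_{\rm Sk}(x,y)\le\sup_{\theta<t}\delta(x(\theta),y(\theta))+e^{-t},\qquad t>0.
\end{equation}

\begin{lm}\label{lmapprox} Let $S=R^h(T)$ and let $G$ be a closed subtree with $S\subseteq G\subseteq T$. If $\cP$ and $\cP'$ agree on $(0,t)\times(S^\circ\cap B_a)$, then
$$d_{\rm Sk}(G^\cP,S^{\cP'})\le h+e^{-t}+(1+a)e^{-a}.$$
In particular, $d_{\rm Sk}(T^\cP,S^\cP)\le h$.
\end{lm}
\begin{pf} Let $\theta<t$ and $r\le a$. Strict ancestors of points of $S$ lie in $S^\circ\cup\{\rho\}$, so $S^{\cP'}(\theta)\cap B_r=G^\cP(\theta)\cap S\cap B_r$. Every point of $G^\cP(\theta)\cap B_r$ has an ancestor in this set within distance $h$. Now apply (\ref{ball}) and (\ref{sk}). For the last claim let $t,a\to\infty$.
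\end{pf}

All point measures below are finite on the sets $(0,t)\times(S^\circ\cap B_a)$. The same estimate then exhibits $T^\cP$ as a locally uniform limit of right-continuous step functions, so it is c\`adl\`ag.

\begin{lm}\label{lmmarks} In the setting of Lemma \ref{lmcode}, let $\cP$ consist of finitely many marks on $G$ with distinct times $\theta_i>0$, the $i$th at distance $x_i\in(0,L_{u_i}]$ along branch $u_i$. Let $\cP_n$ consist of marks on the same branches of $G_n$, with times $\theta_{n,i}\to\theta_i$ and distances $x_{n,i}\to x_i$. Then $G_n^{\cP_n}\to G^\cP$ in $\bD([0,\infty),\bT)$.
\end{lm}
\begin{pf} For large $n$, the marks arrive in the same order. The $i$th mark replaces $(L_{u_i},k_{u_i})$ by $(L_{u_i}\wedge x_i,0)$, which preserves convergence of codes. So the finitely many successive values of the process converge, by Lemma \ref{lmcode}. It remains to match $\theta_{n,i}$ with $\theta_i$ by a piecewise linear time change.
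\end{pf}

\section{Galton-Watson forests, L\'evy forests and their pruning}\label{secforests}

A \emph{Galton-Watson forest} is given by a locally finite code with independent coordinates, in which the pairs $(L_u,k_u)$, $u\in\bU$, are identically distributed. We write $Q$ for the law of a single tree of the forest. For example, $\cF_n/\gamma_n$ has $k_\varnothing=Z_n$, $k_u\sim\xi_n$ and $L_u=1/\gamma_n$. The exponential law of rate $c$ is denoted by ${\rm Exp}(c)$.

\begin{defn}[L\'evy forests \cite{DuWi19}]\label{defLevy}\rm A random element $\cF$ of $\bT$ is a \emph{$(\psi;\varrho)$-L\'evy forest} if, for every $\eps>0$, the erasure $R^\eps(\cF)$ is distributed as the Galton-Watson forest with
\begin{equation}\label{param}
L_u\sim{\rm Exp}(\psi'(\lambda)),\qquad\bE(s^{k_u})=s+\frac{\psi(\lambda(1-s))}{\lambda\psi'(\lambda)},\qquad\bE(s^{k_\varnothing})=\int e^{-x\lambda(1-s)}\varrho(dx),
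\end{equation}
where $\lambda=\eta(\eps)$.
\end{defn}

Under (\ref{grey}) such a forest exists and its law is unique \cite{DuWi19}. The second condition in (\ref{grey}) is the usual non-explosion criterion, which makes the code (\ref{param}) locally finite. A single tree with these parameters satisfies
\begin{equation}\label{height}
Q(\Gamma>x)=\eta(\eps+x)/\eta(\eps),\qquad x\ge0 .
\end{equation}
Indeed, conditioning on the first branch shows that $y(x)=\lambda Q(\Gamma>x)$ solves $y'=-\psi(y)$, $y(0)=\lambda$, whose unique solution is $\eta(\eps+x)$.

The \emph{width measure} $\omega$ is the purely atomic measure on the non-leaf points of $\cF\setminus\{\rho\}$ given by
\begin{equation}\label{width}
\omega(\{v\})=\lim_{\eps\downarrow0}{\rm n}(v,R^\eps(\cF))/\eta(\eps).
\end{equation}
These limits were introduced in \cite[Theorem 4.7]{DuLG05}. Their existence will also come out of the proof of Proposition \ref{propLevy}.

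\begin{defn}[Pruning of L\'evy forests]\rm Given $\cF$, let $\cP$ be a Poisson random measure on $(0,\infty)\times\cF$. The process $\cF^\cP$ is the \emph{Abraham-Delmas process} $\cF^{\rm AD}$ if the intensity is $d\theta\,(\omega+2\beta\ell)(dv)$, and the \emph{Aldous-Pitman process} $\cF^{\rm AP}$ if it is $d\theta\,\ell(dv)$.
\end{defn}

\section{Heights of side trees as pruning times}\label{secside}

\subsection{Side trees}

Fix $h>0$. The \emph{subtrees at} a point $v\in T$ are the closures of the components of $T_v\setminus\{v\}$, rooted at $v$. Such a subtree is \emph{tall} if its height exceeds $h$, and \emph{short} otherwise. Thus $S^\circ$ is the set of points $v\ne\rho$ that have a tall subtree. An \emph{$h$-side tree} is a short subtree at a point of $S^\circ$.

For $0<\eps<h$, erasure by $\eps$ deletes the subtrees of height at most $\eps$ and lowers all others by $\eps$. Hence $R^{h-\eps}(R^\eps(T))=R^h(T)$, and
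\begin{equation}\label{corr}
\parbox{0.85\textwidth}{the $h$-side trees of $T$ of height greater than $\eps$ correspond bijectively to the $(h-\eps)$-side trees of $R^\eps(T)$, with the same roots and with heights lowered by $\eps$.}
\end{equation}

The \emph{core} of a coded forest is the labelled forest left after removing the side trees, together with the list of labels $u$ for which $G[u]$ was a side tree. A side tree is lower than one of its siblings, so the removal does not change $\Gamma(G_v)$ at any remaining point $v$. The core therefore determines $S$, and the numbers of tall and of short subtrees at each point of $S^\circ$.

\begin{lm}\label{lmside} Let $G$ be a Galton-Watson forest with $Q(\Gamma\le h)>0$. Given the core, the $h$-side trees are independent with law $Q(\,\cdot\,|\,\Gamma\le h)$.
\end{lm}
\begin{pf} Fix a word $u$ of length at least two, and condition on all coordinates of the code except those of $u$ and its descendants. This decides whether $u$ is a branch with a tall sibling. If it is, then $G[u]$ has conditional law $Q$, and is a side tree exactly when $\Gamma(G[u])\le h$. Exchanging one short value of $G[u]$ for another alters neither the core nor any other side tree, because the tall sibling is higher than both. So, given the core and all other side trees, a side tree $G[u]$ has law $Q(\,\cdot\,|\,\Gamma\le h)$. As this law is fixed, the claim follows.
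\end{pf}

\subsection{Pruning times for Galton-Watson forests}

The process $\cX_n=(\cF_n^B(\theta/n)/\gamma_n,\theta\ge0)$ equals $(\cF_n/\gamma_n)^{\cP_n}$, where $\cP_n$ marks each $v\neq\rho$ that has $k\ge2$ subtrees at an independent ${\rm Exp}((k-1)/n)$ time. Let $S_n=R^h(\cF_n/\gamma_n)$, with $n$ so large that $\zeta_n(h)<\infty$. For a single tree of $\cF_n/\gamma_n$ and for $\tau\sim{\rm Exp}(1/n)$, the definition of $\zeta_n$ gives
$$Q(\Gamma\le x\,|\,\Gamma\le h)=e^{-(\zeta_n(x)-\zeta_n(h))/n}=\bP\big(\tau\ge\zeta_n(x)-\zeta_n(h)\big),\qquad0\le x\le h.$$
The quantile coupling of this conditioned height $\Gamma$ with $\tau$ therefore satisfies
\begin{equation}\label{clock}
\Gamma>x\quad\Longleftrightarrow\quad\tau<\zeta_n(x)-\zeta_n(h),\qquad0\le x\le h.
\end{equation}
Independently for each $h$-side tree of $\cF_n/\gamma_n$, draw $\tau$ from its conditional law given that $\Gamma$ is the height of this tree, and mark the root of the side tree at time $\tau$. At each $v\in S_n^\circ$ with $m\ge2$ tall subtrees, add $m-1$ \emph{spare marks} with independent ${\rm Exp}(1/n)$ times. Let $\Pi_n$ be the point measure of all these marks.

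\begin{prop}\label{propGW} We have $S_n^{\Pi_n}\ed S_n^{\cP_n}$.
\end{prop}
\begin{pf} Condition on the core. By Lemma \ref{lmside}, the times in $\Pi_n$ are independent and ${\rm Exp}(1/n)$. A point of $S_n^\circ$ with $k$ subtrees, $m$ of them tall, has $(k-m)+(m-1)=k-1$ marks. Only the first one matters, and it arrives at rate $(k-1)/n$, as in $\cP_n$.
\end{pf}

\subsection{Pruning times for L\'evy forests}

The next lemma is classical. It is a form of Mecke's characterisation of Cox processes by thinning \cite{Mec68}; see also \cite{Kal17}.

\begin{lm}\label{lmcox} Let $E$ be a locally compact separable metric space, and let $\Pi$ be a point process on $(0,\infty)\times E$ such that each $N_t=\Pi((0,t)\times\cdot\,)$ is finite on compact sets. Suppose that for each integer $t\ge1$, given $N_t$, the times of the points counted by $N_t$ are independent and uniform on $(0,t)$. Then $N_t/t$ converges vaguely a.s.\ to a Radon measure $\nu$, and given $\nu$, the process $\Pi$ is Poisson with intensity $d\theta\,\nu(dv)$.
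\end{lm}
\begin{pf} For compact $K$, the variable $N_1(K)$ is binomial with parameters $N_t(K)$ and $1/t$, given $N_t$. By Chebyshev's inequality, $\bP(N_t(K)/t\ge M)\le2\bP(N_1(K)\ge M/2)$ for $M\ge8$. So the random measures $N_t/t$ are vaguely tight. Let $\nu'$ be a subsequential limit in distribution. For continuous $f\ge0$ with compact support, put $g(v)=\int_0^\infty(1-e^{-f(\theta,v)})d\theta$. For large $t$ in the subsequence,
$$\bE\left(e^{-\int fd\Pi}\right)=\bE\left(e^{\int\log(1-g/t)dN_t}\right)\longrightarrow\bE\left(e^{-\int gd\nu'}\right).$$
Hence $\Pi$ has the law of a process that is Poisson with intensity $d\theta\,\nu'(dv)$ given $\nu'$. For such a process, the strong law of large numbers recovers $\nu'$ as the a.s.\ limit of $N_t/t$.
\end{pf}

Let $\cF$ be a $(\psi;\varrho)$-L\'evy forest and $S=R^h(\cF)$. For each $h$-side tree, of height $\Gamma$ say, mark its root at time $\eta(\Gamma)-\eta(h)$. The point measure $\Pi$ of these marks is a function of $\cF$.

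\begin{prop}\label{propLevy} The restriction $\nu$ of $\omega+2\beta\ell$ to $S^\circ$ is a.s.\ finite on bounded sets. Given $(S,\nu)$, the process $\Pi$ is Poisson with intensity $d\theta\,\nu(dv)$. Consequently $S^\Pi\ed S^\cP$, where $\cP$ is the point measure that defines $\cF^{\rm AD}$.
\end{prop}
\begin{pf} For $0<\eps<h$, write $G=R^\eps(\cF)$, $\lambda=\eta(\eps)$ and $t=\lambda-\eta(h)$. As $\eps$ decreases from $h$ to $0$, the value $t$ increases from $0$ to $\infty$, and $t/\lambda\to1$. Ordering siblings uniformly at random turns $G$ into the coded forest (\ref{param}). For every $\eps$ this induces a uniform ordering of $S$, and we use such an ordering to regard $S$ as a concrete metric space.

\emph{Step 1: $\Pi$ is conditionally Poisson.} By (\ref{corr}), the measure $N_t=\Pi((0,t)\times\cdot\,)$ counts the roots of the $(h-\eps)$-side trees of $G$. So $N_t$ is finite on bounded sets, and $(S,N_t)$ is determined by the core of $G$. By (\ref{height}), the variable $\eta(\eps+\Gamma)-\eta(h)$ is uniform on $(0,t)$ under $Q(\,\cdot\,|\,\Gamma\le h-\eps)$. Lemma \ref{lmside} now shows that Lemma \ref{lmcox} applies conditionally on $S$, with $E=S$. Thus $\Pi$ is Poisson with intensity $d\theta\,\widetilde\nu(dv)$ given $(S,\widetilde\nu)$, where $\widetilde\nu=\lim N_t/t$. It remains to show that $\widetilde\nu=\nu$.

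\emph{Step 2: the atoms.} Almost surely, $N_t(\{v\})/t\to\widetilde\nu(\{v\})$ for all $v\in S$. At the atoms of $\widetilde\nu$ this is the strong law, and every other point is marked at most once. For $v\in S^\circ$ we have ${\rm n}(v,G)={\rm n}(v,S)+N_t(\{v\})$. Hence the limit (\ref{width}) exists and equals $\widetilde\nu(\{v\})$. The countable set $S\setminus S^\circ$ has no marks and hence no $\widetilde\nu$-mass.

\emph{Step 3: the diffuse part $\widetilde\nu_c$.} Fix rationals $0<a<b$. By a \emph{segment} we mean an ascending path in $S^\circ$ from height $a$ to height $b$ that contains no branch point of $S$. There are finitely many segments. For a segment $I$, let $M_t(I)$ be the number of $v\in I$ with $N_t(\{v\})=1$. We find the limit of $M_t(I)/t$ in two ways.

Given $(S,\widetilde\nu)$, the points that are not atoms of $\widetilde\nu$ contribute to $M_t(I)$ a Poisson variable of mean $t\widetilde\nu_c(I)$. The atoms contribute a variable of mean $t\sum_{v\in I}\widetilde\nu(\{v\})e^{-t\widetilde\nu(\{v\})}$, which is $o(t)$ by dominated convergence. So $M_t(I)/t\to\widetilde\nu_c(I)$ in probability.

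On the other hand, let $c=\psi'(\lambda)$, let $\xi$ be the law of $k_u$ in (\ref{param}), and put $p=Q(\Gamma\le h-\eps)=t/\lambda$. By lack of memory, the subtrees of $G$ at height $a$ are independent with law $Q$, given their number. Each contains at most one segment. The probability that it contains one, and that the branch points of $G$ on the segment lie at heights $dx_1,\ldots,dx_r$, in increasing order, and carry $j_1,\ldots,j_r\ge1$ side trees, is
$$(1-p)\,e^{-c(b-a)}\prod_{i=1}^rc\,(j_i+1)\,\xi(j_i+1)\,p^{j_i}\,dx_i .$$
Indeed, at the $i$th branch point one of $j_i+1$ subtrees continues the path and the others must be short, while the subtree reached at height $b$ must be tall. This product form shows that, given the existence of the segment, its points with exactly one side tree form a Poisson process of rate $2c\,\xi(2)p=t\psi''(\lambda)$. Now
$$\psi''(\lambda)=2\beta+\int x^2e^{-\lambda x}\pi(dx)\longrightarrow2\beta\qquad\mbox{as }\eps\downarrow0,$$
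and the number of segments does not depend on $\eps$. Hence $M_t(I)/t\to2\beta(b-a)$ in probability, simultaneously for all segments.

We conclude that a.s.\ $\widetilde\nu_c(I)=2\beta\ell(I)$ for all segments and all rational $a<b$. These values determine a diffuse measure on $S$, so $\widetilde\nu=\nu$. Finally, given $(S,\nu)$, the restriction of $\cP$ to $(0,\infty)\times S^\circ$ is also Poisson with intensity $d\theta\,\nu(dv)$, and no other marks affect $S^\cP$.
\end{pf}

\section{Proofs of Theorems \ref{thmB} and \ref{thmE}}\label{secproofs}

\subsection{Convergence of the erased forests}

\begin{lm}\label{lmconv} Assume {\rm(\ref{hyp})}. Let $\eps>0$ and $\eps_n=\lfloor\gamma_n\eps\rfloor/\gamma_n$. For large $n$, the forests $G_n=R^{\eps_n}(\cF_n/\gamma_n)$ and $G=R^\eps(\cF)$ can be realised on one probability space, with locally finite codes, so that a.s.\ the codes of $G_n$ converge coordinatewise to the code {\rm(\ref{param})} of $G$.
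\end{lm}
\begin{pf} We use a classical fact on triangular arrays \cite{Gri74}. If sums of $m_n\to\infty$ independent copies of variables $V_n\ge-1$ converge in distribution to $W$, then
\begin{equation}\label{grimvall}
m_n\bE(e^{-rV_n}-1)\longrightarrow\log\bE(e^{-rW}),\qquad r>0.
\end{equation}
By convexity the convergence is locally uniform. Take $V_n=(K_{n,1}-1)/n$ and evaluate at $-n\log(1-r/n)$. With $g_n$ the generating function of $\xi_n$, this gives
$$\psi_n(r):=n\gamma_n\big(g_n(1-r/n)-1+r/n\big)\longrightarrow\psi(r),\qquad r>0 .$$
Since $\psi_n$ is convex on $[0,n]$, both $\psi_n\to\psi$ and $\psi_n'\to\psi'$ hold locally uniformly on $(0,\infty)$.

Put $p_n=e^{-\zeta_n(\eps)/n}$, so that $\lambda_n:=n(1-p_n)\to\lambda=\eta(\eps)$. The forest $G_n$ consists of the individuals of $\cF_n/\gamma_n$ whose trees have height greater than $\eps_n$. The number of children of an individual that have this property has generating function $g_n(p_n+(1-p_n)s)$. Given that number, their trees are independent and conditioned on the property. An individual without the property has no child with it. Therefore $G_n$ is a Galton-Watson forest with edge lengths $1/\gamma_n$ and offspring generating function
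$$\frac{g_n(p_n+(1-p_n)s)-p_n}{1-p_n}=s+\frac{\psi_n(\lambda_n(1-s))}{\gamma_n\lambda_n}.$$
Merge each chain of single children into one branch. The new code has independent coordinates, $\gamma_nL_u$ is geometric on $\{1,2,\ldots\}$ with success probability $\psi_n'(\lambda_n)/\gamma_n$, and
$$\bE(s^{k_u})=s+\frac{\psi_n(\lambda_n(1-s))}{\lambda_n\psi_n'(\lambda_n)},\qquad\bE(s^{k_\varnothing})=\bE\left((1-\lambda_n(1-s)/n)^{Z_n}\right),\qquad0\le s<1.$$
Each coordinate thus converges in distribution to its counterpart in (\ref{param}). Apply Skorohod's representation theorem independently to each coordinate.
\end{pf}

\subsection{Branch points: proof of Theorem \ref{thmB}}

Recall that $\cX_n=(\cF_n/\gamma_n)^{\cP_n}$, and let $\cX=\cF^\cP$ be the Abraham-Delmas process. It suffices to show that $\bE f(\cX_n)\to\bE f(\cX)$ for every $1$-Lipschitz function $f\colon\bD([0,\infty),\bT)\to[0,1]$. Fix $0<\eps<h$ and $a>0$, and put
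$$t=\eta(\eps)-\eta(h),\qquad t_n=\zeta_n(\eps)-\zeta_n(h)\longrightarrow t.$$
Take $S_n,\Pi_n,S,\Pi$ from Section \ref{secside}, and $G_n=R^{\eps_n}(\cF_n/\gamma_n)\supseteq S_n$ and $G=R^\eps(\cF)\supseteq S$. Let $\Pi_n'$ and $\Pi'$ consist of the marks of those side trees that have height greater than $\eps$ and are rooted in $B_a$. Set
$$\cY_n=G_n^{\Pi_n'},\qquad\cY=G^{\Pi'}.$$

\emph{Step 1: $\cY_n\to\cY$ in distribution.} By (\ref{corr}), $\cY$ is a function of $G$, and $\cY_n$ is built from $G_n$ and the draws in (\ref{clock}). We may therefore work with the coupling of Lemma \ref{lmconv}. The branch lengths of $G$ are independent and have densities. So a.s.\ no branch ends at height $a$, no $G[u]$ has height exactly $h-\eps$, and distinct side trees have distinct heights.

By Lemma \ref{lmcode}, the finitely many side trees behind $\Pi_n'$ and $\Pi'$ then have the same labels $u$ for large $n$. Their heights before erasure, $\eps_n+\Gamma(G_n[u])$, converge to $y_u=\eps+\Gamma(G[u])\in(\eps,h)$. If $0<x<y_u<x'<h$, then by (\ref{clock}) the corresponding time $\tau_{n,u}$ eventually satisfies
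$$\zeta_n(x')-\zeta_n(h)\le\tau_{n,u}<\zeta_n(x)-\zeta_n(h).$$
By (\ref{hyp}) and the continuity of $\eta$, we get $\tau_{n,u}\to\eta(y_u)-\eta(h)$. These limits are the times in $\Pi'$, and they are positive and distinct. In both forests the mark of $u$ sits at the top of the parent branch of $u$. Lemma \ref{lmmarks} gives $\cY_n\to\cY$ a.s.

\emph{Step 2: comparison with $\cX_n$ and $\cX$.} Let $A_n$ be the event that some spare mark in $B_a$ has time less than $t_n$. Each spare mark does so with probability at most $t_n/n$. Their number is at most the number of branches of $G_n$ that start in $B_a$, which is tight by Lemmas \ref{lmcode} and \ref{lmconv}. Hence $\bP(A_n)\to0$.

Off $A_n$, the measures $\Pi_n$ and $\Pi_n'$ agree on $(0,t_n)\times B_a$, by (\ref{clock}) with $x=\eps$. Lemma \ref{lmapprox} and Proposition \ref{propGW} give
$$d_{\rm Sk}(\cX_n,S_n^{\cP_n})\le h,\qquad S_n^{\cP_n}\ed S_n^{\Pi_n},\qquad d_{\rm Sk}(S_n^{\Pi_n},\cY_n)\le h+e^{-t_n}+(1+a)e^{-a}\ \mbox{ off }A_n.$$
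In the same way, Lemma \ref{lmapprox} and Proposition \ref{propLevy} give
$$d_{\rm Sk}(\cX,S^{\cP})\le h,\qquad S^{\cP}\ed S^{\Pi},\qquad d_{\rm Sk}(S^{\Pi},\cY)\le h+e^{-t}+(1+a)e^{-a}.$$
Together with Step 1, this yields
\begin{equation}\label{final}
\limsup_{n\to\infty}\left|\bE f(\cX_n)-\bE f(\cX)\right|\le4h+2e^{-t}+2(1+a)e^{-a}.
\end{equation}
Let $a\to\infty$, then $\eps\downarrow0$, so that $t\to\infty$, and finally $h\downarrow0$.\hspace*{\fill}$\square$

\subsection{Edges: proof of Theorem \ref{thmE}}

Now let $\cP_n$ and $\cP$ be Poisson with intensity $d\theta\,\ell(dv)$ on $\cF_n/\gamma_n$ and $\cF$. Put $\cX_n=(\cF_n/\gamma_n)^{\cP_n}$ and $\cX=\cF^\cP=\cF^{\rm AP}$. The edges of $\cF_n/\gamma_n$ receive their first marks at independent ${\rm Exp}(1/\gamma_n)$ times. So we obtain $(\cF_n^E(\theta/\gamma_n)/\gamma_n,\theta\ge0)$ from $\cX_n$ by deleting the stumps of the marked edges. This moves the process by at most $1/\gamma_n$, and it suffices to prove that $\cX_n\to\cX$ in distribution.

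Keep $f,\eps,h,t,a,G_n,G$ as above. Let $\cY_n$ and $\cY$ be the pruning processes of $G_n$ and $G$ that use only the marks of $\cP_n$ and $\cP$ in $(0,t)\times B_a$. In the coupling of Lemma \ref{lmconv}, generate all these marks from one independent unit-rate Poisson process on $(0,t)\times\bU\times(0,a)$. A point $(\theta,u,x)$ marks the position at distance $x$ along branch $u$, provided that this position exists and lies in $B_a$. Almost surely, no such position in $G$ is the top of a branch or has height $a$. By Lemma \ref{lmcode}, the same finitely many points are then used for $G_n$ and $G$ when $n$ is large. Their times are distinct, so $\cY_n\to\cY$ a.s.\ by Lemma \ref{lmmarks}.

By Lemma \ref{lmapprox}, applied twice, both $d_{\rm Sk}(\cX_n,\cY_n)$ and $d_{\rm Sk}(\cX,\cY)$ are at most $2h+e^{-t}+(1+a)e^{-a}$. Thus (\ref{final}) holds again, and the same passage to the limit completes the proof.\hspace*{\fill}$\square$

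\end{document}
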